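\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\rm m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\hhat}{\widehat h}

\begin{document}

\title[Uniform bounds for products of polynomial orbits]{Uniform Mordell--Lang Bounds for Products of Polynomial Orbits in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\dots,f_N$ be complex polynomials of degree $d\ge2$, and let $V\subset\bA^N$ be a subvariety of dimension $s$ in general position, where $N\ge 2s^2+s$. We show that the number of points of $V$ in any product of orbits of the $f_i$ is bounded in terms of $d$, $N$ and $\deg V$ only. For a curve no general position is needed: it suffices that three of its coordinates be pairwise dynamically unrelated.
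\end{abstract}

\maketitle

\section{Introduction}

The Mordell--Lang theorem says that a subvariety of a torus meets a finitely generated group in a finite set, unless it contains a coset of positive dimension. Much more is true: the size of this finite set is bounded in terms of the degree, the dimension and the rank. Neither the coefficients nor their field of definition play any role \cite{ESS,Remond}. Schmidt's bound for the number of zeros of a linear recurrence \cite{Schmidt} is of the same kind. This paper concerns such \emph{uniform} bounds when the group is replaced by a product of orbits of nonlinear polynomials.

The qualitative problem is the dynamical Mordell--Lang problem, surveyed in \cite{BGT}. Ghioca, Tucker and Zieve \cite{GTZ1,GTZ2} described the lines which meet a product of polynomial orbits in an infinite set. For a curve and one orbit of a coordinatewise polynomial map, the problem was solved by Xie \cite{Xie} and Ghioca--Nguyen \cite{GN}; see \cite{XYZ,YZ} for recent extensions. These results give no uniform bound for a finite intersection. Quantitative results were obtained by Silverman--Viray \cite{SV} and Ostafe--Sha \cite{OS} for power maps and related maps, where the theory of tori applies. A uniform dynamical Mordell--Lang property is used as a hypothesis in \cite{DOSS}. For preperiodic points, uniform bounds were proved very recently by Ji--Yap \cite{JY} and DeMarco--Mavraki \cite{DM}.

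Throughout, $f_1,\dots,f_N\in\C[x]$ have the same degree $d\ge2$, and $F=(f_1,\dots,f_N)$ acts coordinatewise on $\bA^N$. For $a_1,\dots,a_N\in\C$ we put
$$\cO=\{(f_1^{m_1}(a_1),\dots,f_N^{m_N}(a_N)) : m_1,\dots,m_N\ge0\}.$$
This set contains the $F$-orbit of $(a_1,\dots,a_N)$. We call an irreducible curve \emph{special} if it becomes preperiodic when its constant coordinates are deleted. The uniform dynamical Mordell--Lang problem then takes the following form.

\begin{question}\label{question}
Let $V\subset\bA^N$ be a closed subvariety of degree at most $e$ which contains no special curve. Is $|V\cap\cO|$ bounded in terms of $d$, $e$ and $N$ only?
\end{question}

Our main result gives a positive answer in every dimension, under a condition which involves neither the polynomials nor the starting points. Let $\overline V$ be the closure of $V$ in $(\bP^1)^N$. We write $t(V)$ for the largest number of infinite coordinates of a point of $\overline V$, and $\rho(V)$ for the smallest number of nonconstant coordinates on an irreducible curve in $V$.

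\begin{thm}\label{main}
Given $d\ge2$, $e$ and $N$, there is a constant $B$ with the following property. Let $V\subset\bA^N_\C$ be a closed subvariety of dimension $s\ge1$ and degree at most $e$ such that
$$\rho(V)>2s\,t(V).$$
Then $|V\cap\cO|\le B$ for all $f_1,\dots,f_N\in\C[x]$ of degree $d$ and all $a_1,\dots,a_N\in\C$.
\end{thm}

Say that $V$ is \emph{in general position} if $t(V)=s$ and any $s$ coordinates define a map on $V$ with finite fibers. Then $\rho(V)\ge N-s+1$, so the theorem applies once $N\ge2s^2+s$. For example, a dimension count shows that $N-s$ general polynomials of degree $\delta\ge s$ in each variable define a variety in general position. For $s=1$ the inequality in Theorem~\ref{main} cannot be relaxed: the curve $xy=1$ has $t=1$ and $\rho=2$, and it is invariant under $(x^2,y^2)$.

For space curves we can remove the condition at infinity altogether. Two coordinates are \emph{unrelated} on an irreducible curve if the closure of its projection to their plane is a curve which is not special.

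\begin{thm}\label{curves}
Given $d\ge2$ and $e$, there is a constant $B$ such that $|C\cap\cO|\le B$ for every irreducible curve $C\subset\bA^N_\C$ of degree at most $e$ which has
\begin{itemize}
\item[(a)] three pairwise unrelated coordinates, or
\item[(b)] two unrelated coordinates with a common pole.
\end{itemize}
\end{thm}

We do not answer Question~\ref{question} in full. Our theorems say nothing about hypersurfaces of dimension at least two, nor about plane curves whose coordinates have no common pole. The constants $B$ are not explicit. Both theorems use the uniform Bogomolov theorem of the preprint \cite{JY}, recalled in Theorem~\ref{JY}.

Section~\ref{sec:method} explains the method and states two results found along the way. Section~\ref{sec:notation} collects notation and known results. We prove Theorem~\ref{main} in Sections~\ref{sec:approx} and~\ref{sec:main}. Sections~\ref{sec:preimages} and~\ref{sec:roth} supply the additional tools for Theorem~\ref{curves}, which is proved in Section~\ref{sec:curves}.

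\section{Our method of proof}\label{sec:method}

After a specialization, everything is defined over a number field $K$ of unknown degree. As in \cite{ESS}, we compare the height of a point with the height $H$ of the data. Points of height much smaller than $H$ are handled by \cite{JY} and interpolation. Points of height comparable to $H$ lie on few hyperplanes, because the canonical heights along an orbit form a geometric progression.

The remaining points are integral points on $V$. Corvaja--Zannier \cite{CZ} and Levin \cite{Levin} showed how to apply the Subspace Theorem to such points, and our filtrations and the quadratic threshold are adapted from their work. A direct count would depend on the number of places involved. Along an orbit, however, the height is distributed among the places in fixed proportions, and this is the situation covered by the parametric Subspace Theorem \cite{EF}. We obtain the following statement, which involves no dynamics. See Section~\ref{sec:notation} for the notation.

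\begin{thm}\label{approx}
Given $n$, $e$ and $\lambda\ge1$, there is a constant $c$ with the following property. Let $W\subset\bA^n$ be a geometrically irreducible variety over a number field $K$, of dimension $s\ge1$ and degree at most $e$, with no constant coordinate and with $n>2s\,t(W)$. Let $H\ge1+h(W)$. For $1\le i\le n$ and $w\in M_K$, let $g_{i,w}$ and $\xi_w$ be nonnegative reals, almost all zero, such that
$$\lambda^{-1}\le g_i:=\sum_wn_wg_{i,w}\le\lambda,\qquad \sum_wn_w\xi_w\le H.$$
Then there is a hypersurface of degree at most $c$, not containing $W$, which contains every $(x_1,\dots,x_n)\in W(K)$ satisfying, for some real $T\ge cH$,
\begin{equation}\label{profile}
\bigl|\log^+|x_i|_w-Tg_{i,w}\bigr|\le\xi_w\quad\text{for all $i$ and $w$.}
\end{equation}
\end{thm}

Theorem~\ref{main} also settles Theorem~\ref{curves}(a) when the three coordinates have disjoint poles. This leaves case (b), that is, a plane curve $C$ through $(\infty,\infty)$. Following \cite{GTZ1}, we pass to the curves $F^{-k}(C)$, and we need to know that their components are large.

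\begin{thm}\label{growth}
Given $d\ge2$ and $e$, there is a constant $c$ with the following property. Let $f,g\in\C[x]$ have degree $d$ and not both be exceptional, and let $F=(f,g)$. Let $C\subset\bA^2$ be an irreducible curve of degree at most $e$ with $(\infty,\infty)\in\overline C$.
\begin{itemize}
\item[(i)] If $C$ is preperiodic, then its orbit consists of at most $c$ curves.
\item[(ii)] Otherwise, the equation of every irreducible component of $F^{-k}(C)$ has degree at least $c^{-1}d^{k/(2d+2)}$ in $y$.
\end{itemize}
\end{thm}

For non-exceptional maps, (i) is known; see \cite{GN,DM}. Part (ii) is a backward counterpart of a theorem of Saleh and Yap \cite{SY} on the degrees of $F^k(C)$.

Each late return of an orbit to $C$ gives a point of $F^{-k}(C)$ very close to a branch at $(\infty,\infty)$. The number of these branches grows with $k$, so we cannot afford to sort the returns by branch. But all the branches are defined over one Kummer extension of degree $d^{O(k)}$. Roth's method with a fixed number of points therefore applies, whichever branches they approach. It excludes returns which are late and far apart in comparison with $\log[K:\Q]$ and $\log H$. Finally, we control $[K:\Q]$ and $H$ by regarding the first returns as equations for $(f,g,C)$ and the starting point, and applying the arithmetic B\'ezout theorem.

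\section{Notation}\label{sec:notation}

Unless stated otherwise, $c$ denotes a positive constant depending only on $d$, $e$ and $N$. Its value may change from one occurrence to the next. The degree of a reducible variety is the sum of the degrees of its components. A subset of an irreducible variety $W$ is \emph{negligible} if it lies on a hypersurface of degree at most $c$ which does not contain $W$. A union of at most $c$ negligible sets is negligible.

\subsection{Polynomials}
After a coordinatewise affine conjugation, we may and do assume that all our polynomials are in \emph{normal form}, that is, monic with no term of degree $d-1$. Each such $f$ has a unique B\"ottcher series $\psi_f(u)=u+O(1/u)$ with $\psi_f(u^d)=f(\psi_f(u))$. It converges and is injective near $\infty$, and its coefficients are polynomials over $\Q$ in those of $f$.

We call $f$ \emph{exceptional} if it is conjugate to $x^d$ or to plus or minus a Chebyshev polynomial. Equivalently, $\psi_f(u)=u+\zeta/u$ with $\zeta=0$ or $\zeta^{d-1}=1$. There are finitely many such $f$ of degree $d$. For every other $f$, the function $\psi_f$ is transcendental \cite{BB}.

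\subsection{Absolute values and heights}
Let $M_K$ be the set of places of a number field $K$. For $w\in M_K$, the absolute value $|\cdot|_w$ extends a standard one on $\Q$, and $n_w=[K_w:\Q_w]/[K:\Q]$. The height of a point or tuple is $h(x_1,\dots,x_n)=\sum_wn_w\max_i\log^+|x_i|_w$. The height of a polynomial is the projective height of its coefficients.

For $f\in K[x]$ let $G_{f,w}(x)=\lim d^{-n}\log^+|f^n(x)|_w$. Then $G_{f,w}\circ f=d\,G_{f,w}$, and the usual telescoping sum gives $\xi_w\ge0$, almost all zero, with
\begin{equation}\label{green}
\bigl|G_{f,w}(x)-\log^+|x|_w\bigr|\le\xi_w,\qquad\sum_wn_w\xi_w\le c(1+h(f)).
\end{equation}
The canonical heights are $\hhat_f=\sum_wn_wG_{f,w}$ and $\hhat(x_1,\dots,x_N)=\sum_i\hhat_{f_i}(x_i)$.

\subsection{Subvarieties}\label{subvarieties}
Let $W\subset\bA^N$ be irreducible over $\Qbar$, of degree at most $e$. For a set $S$ of indices, $W_S$ is the closure of the projection of $W$ to the coordinates in $S$. A \emph{circuit} is a minimal set $S$ whose coordinates are algebraically dependent on $W$. In that case $W_S$ is a hypersurface whose equation involves every variable. We call the circuit preperiodic if $W_S$ is.

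The varieties $W$ form a bounded family. Hence the homogeneous ideal of the closure of $W$ in $\bP^N$ is generated in degree at most $D_0=D_0(e,N)$, and there are finitely many possibilities for the multigraded Hilbert function of $\overline W$.

Let $I_D(W)$ be the space of polynomials of degree at most $D$ vanishing on $W$. We define $h(W)$ as the projective height of the Pl\"ucker coordinates of $I_{D_0}(W)$. Cramer's rule gives the following facts.
\begin{itemize}
\item[(H1)] For $D\le c$, the space $I_D(W)$ is spanned by polynomials whose coefficients have height at most $c(1+h(W))$. The same holds for its intersection with the span of any set of monomials. In particular $h(W_S)\le c(1+h(W))$.
\item[(H2)] If the points of $W(\Qbar)$ of height at most $X$ lie on no hypersurface of degree at most $D_0$ other than those containing $W$, then $h(W)\le c(1+X)$.
\end{itemize}
For a hypersurface with equation $A$, the quantities $1+h(W)$ and $1+h(A)$ agree up to a factor $c$.

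\subsection{Uniform Bogomolov and Mordell--Lang theorems}

\begin{thm}[Ji--Yap, Mavraki--Yap]\label{JY}
Let $2\le n\le N$, and let $f_1,\dots,f_n\in\Qbar[x]$ be of degree $d$, in normal form, and not all exceptional. Let $Y\subset\bA^n$ be an irreducible hypersurface over $\Qbar$ of degree at most $e$, which is not preperiodic and whose equation involves every variable. Then the points $P\in Y(\Qbar)$ with $\hhat(P)\le c^{-1}(1+\sum_ih(f_i))$ form a negligible set.
\end{thm}

This combines the lower bound \cite[Theorem~1.5]{JY} for the canonical height of $Y$ with the quantitative Zhang inequality of Mavraki and Yap \cite[Theorem~2.1]{JY}. The lower bound is stated there with a height on the moduli space. That height is comparable to $h(f)$, because the map from normal forms to moduli has finite fibers.

\begin{thm}[\cite{ESS,Remond}]\label{torus}
Let $Y\subset\Gm^n$ be a closed subvariety over $\C$, and let $\Gamma\subset(\C^*)^n$ be a group of finite rank. The number of points of $Y\cap\Gamma$ which lie on no positive-dimensional coset contained in $Y$ is bounded in terms of $n$, $\deg Y$ and the rank.
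\end{thm}

\subsection{Diophantine approximation}

\begin{thm}[Evertse--Ferretti]\label{EF}
Given $\nu\ge2$, $R$ and $\kappa\ge1$, there is a constant $c$ with the following property. Let $K$ be a number field and $H\ge1$. For each $w\in M_K$, let $L_{1,w},\dots,L_{\nu,w}$ be independent linear forms on $K^\nu$, taken from a set of at most $R$ forms with coefficients of height at most $H$. Let $\gamma_{\sigma,w}$ be reals, almost all zero, with
$$\sum_wn_w\max_\sigma|\gamma_{\sigma,w}|\le\kappa,\qquad \sum_wn_w\bar\gamma_w\le-1,\qquad\text{where }\bar\gamma_w=\frac1\nu\sum_\sigma\gamma_{\sigma,w}.$$
Then at most $c$ proper subspaces contain all nonzero $y\in K^\nu$ which satisfy, for some $T\ge cH$,
$$\sum_wn_w\max_\sigma\bigl(\log|L_{\sigma,w}(y)|_w-T\gamma_{\sigma,w}\bigr)\le H.$$
\end{thm}

This is \cite[Theorem~2.1]{EF} with $c_{\sigma w}=n_w(\gamma_{\sigma,w}-\bar\gamma_w)/(2\kappa)$, $Q=\exp(2\kappa T)$ and $\delta=1/(4\kappa)$. Indeed, the twisted height of $y$ is at most $\exp(H-T)$, and the invariants $\Delta_{\cL}$ and $H_{\cL}$ of that theorem have logarithms $O(H)$.

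The following results are needed only for Theorem~\ref{curves}(b).

\smallskip\noindent\emph{Siegel's lemma} \cite[Theorem~2.9.19]{BG}. Consider $M$ linear forms of height at most $X$ in $M'$ variables over a number field $L$. If $M'\ge2[L:\Q]M$, they have a nonzero common zero in $\mathbb Z^{M'}$ with entries at most $M'\exp(X)$ in absolute value.

\smallskip\noindent\emph{Roth's lemma} \cite[Lemma~6.3.7]{BG}. Let $\Psi\in\Qbar[X_1,\dots,X_m]$ be nonzero, with partial degrees at most $d_j$, where $d_j\ge1$. Let $x\in\Qbar^m$ and $0<\sigma\le1/2$. Suppose that $d_{j+1}\le\sigma d_j$ for $j<m$ and $\min_jd_jh(x_j)\ge\sigma^{-1}(h(\Psi)+4md_1)$. Then $\partial^I\Psi(x)\ne0$ for some multi-index $I$ with $\sum_jI_j/d_j\le2m\sigma^{1/2^{m-1}}$.

\smallskip\noindent\emph{Eisenstein's theorem} \cite{BiBo}. Let $A\in K[\tau,y]$ be nonzero of degree at most $Z$, where $Z\ge2$, and let $\sum_{q>0}a_q\tau^q$ be a Puiseux root of $A$. There are $R_w\ge1$, almost all equal to $1$, with $\sum_wn_w\log R_w\le Z^{O(1)}(1+h(A))$, such that $|a_q|\le R_w^q$ for every extension of $|\cdot|_w$ to $\Qbar$.

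\smallskip\noindent\emph{Quasi-equivalence of heights} \cite[Theorem~1]{Habegger}. Let $A\in\Qbar[x,y]$ be irreducible of degree at most $e$, with both partial degrees positive, and let $H\ge1+h(A)$. If $A(x,y)=0$ with $x,y\in\Qbar$, then
\begin{equation}\label{quasi}
\bigl|(\deg_xA)h(x)-(\deg_yA)h(y)\bigr|\le c\bigl(H+\sqrt{H\,h(x,y)}\bigr).
\end{equation}

\noindent\emph{The arithmetic B\'ezout theorem} \cite[\S2]{KPS}. The \emph{size} of a $\Q$-irreducible variety $Y\subset\bA^\nu$ is the sum of its degree and its height in the sense of \cite{KPS}. Consider a polynomial over $\mathbb Z$ of degree and height at most $X$, where $X\ge1$. Every $\Q$-component of its zero set in $Y$ has size at most $c(\nu)X$ times that of $Y$. If $\dim Y=0$, the size bounds the degree and the height of each point of $Y$.

\section{Proof of the approximation theorem}\label{sec:approx}

We prove Theorem~\ref{approx} with the following setup.
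\begin{itemize}
\item Constants depend only on $n$, $e$ and $\lambda$. We assume that at least one point satisfies \eqref{profile} with $T\ge cH$, and we write $t=t(W)$.
\item $D_i$ is the divisor class on $\overline W$ of a fiber of the $i$-th coordinate. Thus $D_i^2=0$.
\item $M=n\lambda+2$, $b_i=\lceil M/g_i\rceil$ and $\cL=\sum_ib_iD_i$.
\item $p_i=b_i(D_i\cdot\cL^{s-1})/(\cL^s)$ and $\beta_i=b_i/(2sp_i)$. We have $\sum_ip_i=1$. Also $p_i\ge1/c$, because $x_i$ belongs to a transcendence basis consisting of coordinates.
\item For each place $w$, the index $i(w)$ maximizes $\beta_ig_{i,w}$.
\end{itemize}

\begin{lemma}\label{gain}
We have $\sum_wn_w\beta_{i(w)}g_{i(w),w}\ge1+\sum_ib_ig_i$.
\end{lemma}

\begin{proof}
Let $S$ be a set of $t+1$ indices. Then $\overline{W_S}$ misses $(\infty,\dots,\infty)$, and it is cut out by forms of some multidegree $(D,\dots,D)$ with $D\le c$. So there is a polynomial vanishing on $W_S$, of degree at most $D$ in each variable, in which $\prod_{i\in S}x_i^D$ has coefficient $1$. By (H1) we may take its height to be at most $cH$. Dividing by this monomial, we find $\xi_w'\ge0$ with $\sum_wn_w\xi'_w\le cH$ such that $\min_{i\in S}\log^+|x_i|_w\le\xi'_w$ on $W(K)$, for every such $S$.

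By \eqref{profile}, at most $t$ indices satisfy $Tg_{i,w}>\xi_w+\xi_w'$. Hence
$$\sum_i\beta_ig_{i,w}\le t\,\beta_{i(w)}g_{i(w),w}+c(\xi_w+\xi'_w)/T.$$
Sum over $w$ with weights $n_w$. For $T\ge cH$, the left side in the lemma is at least $t^{-1}\sum_i\beta_ig_i-1$. Since $M\le b_ig_i\le M+\lambda$ and $2st\le n-1$, we have
$$\frac1t\sum_i\beta_ig_i\ge\frac M{2st}\sum_i\frac1{p_i}\ge\frac{Mn^2}{n-1}\ge M(n+1)\ge2+\sum_ib_ig_i.\qedhere$$
\end{proof}

For $\mathbf m\in\mathbb N^n$, let $\cV(\mathbf m)\subset K[W]$ be spanned by the monomials $x^\alpha$ with $\alpha_i\le m_i$. For an integer $k$, put $\cV=\cV(k\mathbf b)$ and $\nu=\dim\cV$, and fix a basis of $\cV$ consisting of such monomials.

\begin{lemma}\label{filtration}
There is a constant $c_0\ge1$ such that for each $k\ge c_0$ and each $i$ there are a basis $\varphi_{i,1},\dots,\varphi_{i,\nu}$ of $\cV$ and integers $0\le l_{i,\sigma}\le2k\beta_i$ with
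$$x_i^{l_{i,\sigma}}\varphi_{i,\sigma}\in\cV,\qquad\frac1\nu\sum_\sigma l_{i,\sigma}\ge k\beta_i-c_0.$$
The coordinates of $\varphi_{i,\sigma}$ and of $x_i^{l_{i,\sigma}}\varphi_{i,\sigma}$ in the monomial basis have height at most $c(k)H$.
\end{lemma}

\begin{proof}
If all $m_j\ge c$, then $\dim\cV(\mathbf m)=(\sum_jm_jD_j)^s/s!+O(|\mathbf m|^{s-1})$, uniformly in $W$, by \S\ref{subvarieties}. For $0\le l\le2k\beta_i$ let $\cV_l=\{\varphi\in\cV:x_i^l\varphi\in\cV\}$. The space $\cV+x_i^l\cV$ lies in $\cV(\mathbf m)$, where $\mathbf m$ is $k\mathbf b$ with its $i$-th entry increased by $l$. Since $D_i^2=0$, we have $(k\cL+lD_i)^s=k^s(\cL^s)(1+l/(2k\beta_i))$. Therefore
$$\dim\cV_l\ge2\nu-\dim\cV(\mathbf m)\ge\nu\Bigl(1-\frac l{2k\beta_i}-\frac ck\Bigr).$$

Choose the basis by letting $l$ decrease from $\lfloor2k\beta_i\rfloor$ to $0$. At each step, add elements of $\cV_l$, labelled $l$, until the span contains $\cV_l$. At least $\dim\cV_l$ elements then have label at least $l$. Summing over $l\ge1$ gives the bound for the average label. By (H1), the pairs $(\varphi,x_i^l\varphi)\in\cV^2$ are the solutions of a linear system of bounded size with coefficients of height at most $c(k)H$. So the elements can be chosen with the stated heights.
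\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Take $k=\lceil c_0n\lambda\rceil+1$. For $P\in W(K)$, let $y(P)\in K^\nu$ be the vector of values of the monomial basis. It is nonzero because $1\in\cV$. Define $L_{\sigma,w}$ to be the linear form expressing $\varphi_{i(w),\sigma}$ in this basis, and put
$$\gamma_{\sigma,w}=k\sum_jb_jg_{j,w}-l_{i(w),\sigma}\,g_{i(w),w}.$$
Both $\varphi_{i,\sigma}$ and $x_i^{l_{i,\sigma}}\varphi_{i,\sigma}$ lie in $\cV$. Hence
$$\log|\varphi_{i,\sigma}(P)|_w\le k\sum_jb_j\log^+|x_j|_w-l_{i,\sigma}\log^+|x_i|_w+\xi''_w,$$
where $\sum_wn_w\xi''_w\le cH$. If $P$ satisfies \eqref{profile}, it follows that
$$\sum_wn_w\max_\sigma\bigl(\log|L_{\sigma,w}(y(P))|_w-T\gamma_{\sigma,w}\bigr)\le cH.$$
We have $\sum_wn_w\max_\sigma|\gamma_{\sigma,w}|\le c$, and Lemmas~\ref{gain} and~\ref{filtration} give $\sum_wn_w\bar\gamma_w\le-k+c_0n\lambda\le-1$. By Theorem~\ref{EF}, the vectors $y(P)$ lie in at most $c$ hyperplanes. Each hyperplane corresponds to a nonzero element of $\cV$, and the product of these elements defines the required hypersurface.
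\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

In the next three lemmas, all data are defined over $\Qbar$. The variety $W\subset\bA^N$ is irreducible, has dimension $s\ge1$ and degree at most $e$, and has no constant coordinate. We put
$$H=1+h(W)+\sum_ih(f_i).$$

\begin{lemma}\label{circuit}
If $\rho(W)>2t(W)$, then every index belongs to a circuit which is not preperiodic.
\end{lemma}

\begin{proof}
Suppose that all circuits containing $1$ are preperiodic. Number the coordinates so that $x_1,\dots,x_s$ is a transcendence basis. For $j>s$, let $Y_j=W_{\{1,\dots,s,j\}}$. The variables in its equation form a circuit containing $j$. Let $J$ be the set of $j$ for which this circuit contains $1$. For $j\in J$, the hypersurface $Y_j$ has finitely many forward images, and their equations all involve $x_j$.

Periodic points of $(f_2,\dots,f_s)$ are Zariski dense. So we can choose one, say $p$ of period $\ell$, with two properties. First, the fiber of $W$ over $(x_2,\dots,x_s)=p$ contains an irreducible curve $\Gamma$ on which $x_1$ is nonconstant. Second, the equations of all the $Y_j$, and of the forward images just mentioned, still involve $x_j$ after substituting $p$.

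The set $S$ of nonconstant coordinates of $\Gamma$ is then contained in $\{1\}\cup J$. On each curve $F^{k\ell}(\Gamma_S)$, every coordinate satisfies one of finitely many nontrivial equations over $\C(x_1)$. Hence $\Gamma_S$ is preperiodic.

Take a periodic curve in its orbit. An iterate of $F$ induces a self-map of degree greater than $1$ on the smooth projective model of this curve. The poles of the coordinates form a finite totally invariant set, which has at most two elements by the Riemann--Hurwitz formula. So at least $|S|/2$ coordinates have a common pole on this curve, and hence on $\Gamma$. Thus $\rho(W)\le|S|\le2t(W)$, a contradiction.
\end{proof}

\begin{lemma}\label{small}
Assume that the $f_i$ are not all exceptional, and that every index belongs to a circuit which is not preperiodic. There is $\varepsilon=\varepsilon(d,e,N)>0$ such that $\{P\in W(\Qbar):\hhat(P)\le\varepsilon H\}$ is negligible.
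\end{lemma}

\begin{proof}
Let $f_1$ have the largest height among the non-exceptional $f_i$, and put $H_0=1+\sum_ih(f_i)$. Then $H_0\le c(1+h(f_1))$. Apply Theorem~\ref{JY} to a non-preperiodic circuit containing $1$. It shows that the points with $\hhat(P)\le H_0/c$ form a negligible set. This suffices if $H_0\ge\delta H$, for any fixed $\delta>0$.

Suppose that $H_0<\delta H$. Points with $\hhat(P)\le\delta H$ have $h(P)\le c\delta H$. If they did not form a negligible set, (H2) would give $H\le c\delta H$, with $c$ independent of $\delta$. This is false for small $\delta$.
\end{proof}

\begin{lemma}\label{reduction}
Keep the hypotheses of Lemma~\ref{small}. There is $\lambda=\lambda(d,e,N)$ such that the following holds for every constant $c_1$. Outside a negligible set, $W\cap\cO$ is a union of at most $c$ subsets of the following kind: for some set $S$ of $\rho(W)$ indices, the subset projects into the orbit of a point $P_0=(x_i)_{i\in S}\in W_S$ with
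$$\hhat(P_0)\ge c_1H,\qquad\hhat_{f_i}(x_i)\ge\hhat(P_0)/\lambda\quad(i\in S).$$
\end{lemma}

\begin{proof}
Fix a large constant $c'$. If $P\in\cO$ and $\varepsilon H\le\hhat(P)\le c'H$, then some coordinate of $P$ has canonical height in $[\varepsilon H/N,c'H]$. An orbit has at most $c$ such elements, so these points lie on at most $c$ hyperplanes $x_i=\text{const}$. By Lemma~\ref{small}, we may therefore assume that $\hhat(P)\ge c'H$.

Any set $I$ of $N-\rho(W)+1$ coordinates contains a transcendence basis, since otherwise they would all be constant on some curve. By (H1), each coordinate satisfies an equation over this basis of degree at most $e$ and height at most $cH$. Discard the negligible set where one of the leading coefficients vanishes. Then $h(P)\le c(H+\sum_{i\in I}h(x_i))$. For large $c'$ we get $\hhat(P)\le\lambda\max_{i\in I}\hhat_{f_i}(x_i)$, with $\lambda$ independent of $c'$.

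This holds for every $I$. So there is a set $S$ of $\rho(W)$ indices with $\hhat_{f_i}(x_i)\ge\hhat(P)/\lambda$ for $i\in S$. Write $x_i=f_i^{m_i}(a_i)$. The differences $m_i-m_j$ with $i,j\in S$ then take at most $c$ values. Group the points according to $S$ and these differences. In each group, let $P_0$ be the projection of a point whose exponents $m_i$, $i\in S$, are smallest. It remains to take $c'\ge\lambda c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix finitely many points of $V\cap\cO$. Spread out $\overline V$, the $f_i$ and the $a_i$ over a finitely generated $\Qbar$-subalgebra of $\C$. Under a general specialization to $\Qbar$, the chosen points stay distinct, and $\dim V$, $\deg V$ and $t(V)$ do not increase. The projections of $V$ to any $N-\rho(V)+1$ coordinates keep finite fibers, so $\rho(V)$ does not decrease. Hence we may work over $\Qbar$.

The hypothesis passes to every subvariety of positive dimension. By B\'ezout's theorem and induction on the dimension, it suffices to show that $W\cap\cO$ is negligible for each irreducible $W$ which satisfies the hypothesis. We may delete the constant coordinates of $W$.

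Suppose first that all $f_i$ are exceptional, and consider $\psi=(\psi_{f_i})_i:\Gm^N\to\bA^N$. If some $a_i$ is not in $\psi_{f_i}(\C^*)$, then $f_i=x^d$ and $a_i=0$, so $W\cap\cO$ is negligible. Otherwise $\cO$ lies in the image of a group of rank at most $N$. On the image of a one-dimensional coset, each nonconstant coordinate has a pole at one of the two ends. Since $\rho(W)>2t(W)$, no such coset lies in $\psi^{-1}(W)$. Theorem~\ref{torus} now bounds $|W\cap\cO|$.

In the remaining case, Lemmas~\ref{circuit} and~\ref{reduction} apply. For each pair $(S,P_0)$, put $g_{i,w}=G_{f_i,w}(x_i)/\hhat(P_0)$. By \eqref{green}, the $j$-th iterate of $P_0$ satisfies \eqref{profile} with $T=d^j\hhat(P_0)\ge c_1H$. Moreover $|S|>2\dim(W_S)\,t(W_S)$ and $h(W_S)\le cH$. For large $c_1$, Theorem~\ref{approx}, applied with $cH$ in place of $H$, shows that the orbit of $P_0$ meets $W_S$ in a negligible set. Its preimage in $W$ is negligible as well.
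\end{proof}

\section{Preimages of plane curves}\label{sec:preimages}

We now prove Theorem~\ref{growth}. A \emph{chart} of an irreducible plane curve $C$ is a convergent series
$$\eta(z)=\sigma z+\gamma+\sum_{j\ge1}\beta_j\exp(-jz/E),\qquad\sigma\in\Q_{>0},\ E\in\mathbb Z_{>0},$$
on a right half-plane, such that $(\psi_f(\exp z),\psi_g(\exp\eta(z)))\in C$. Its \emph{order} $\lambda(\eta)$ is the least $j/E$ with $\beta_j\ne0$, or $\infty$ if there is none.

By Puiseux's theorem, $C$ has a chart if $(\infty,\infty)\in\overline C$. In every chart one may take $E=(\deg C)!$, and $\sigma=q/p$ with coprime $p,q\le\deg C$. If $\eta$ is a chart of $C$, then $\eta_k(z)=d^k\eta(z/d^k)$ is a chart of $F^k(C)$, of order $\lambda(\eta)/d^k$.

\begin{lemma}\label{infinite order}
Under the hypotheses of Theorem~\ref{growth}, if $C$ has a chart of infinite order, then its orbit consists of at most $c$ curves.
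\end{lemma}

\begin{proof}
For $\theta\in\C^*$, let $\Gamma_\theta$ be the germ $u\mapsto(\psi_f(u^p),\psi_g(\theta u^q))$ at $u=\infty$. This parametrization is injective, and $F(\Gamma_\theta(u))=\Gamma_{\theta^d}(u^d)$. By hypothesis $C$ contains some $\Gamma_{\theta_0}$. So $C\to F(C)$ has degree at least $d$, and the partial degrees of $F(C)$ are at most those of $C$. By induction, each $\theta_0^{d^k}$ belongs to the set $\Theta$ of those $\theta$ for which $\Gamma_\theta$ lies on a curve with partial degrees at most $e$. Since $\theta_0^{d^k}$ determines $F^k(C)$, it suffices to bound $|\Theta|$.

Expand the monomials $x^iy^j$ with $i,j\le e$ along $\Gamma_\theta$. The set $\Theta$ is defined by the maximal minors of the resulting infinite matrix. These are polynomials over $\Q$ in $\theta^{\pm1}$ and the coefficients of $f$ and $g$. By Hilbert's basis theorem, finitely many of them, chosen in terms of $d,e,p,q$ only, generate the same ideal as all of them. So either $|\Theta|\le c$, or all the minors vanish identically in $\theta$.

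In the second case, $R(\psi_f(u^p),\psi_g(\theta u^q),\theta)=0$ for a nonzero polynomial $R$, whenever $|u|$ and $|\theta u^q|$ are large. Fixing a general $u$ and varying $\theta$, we see that $\psi_g$ is algebraic. Then $\psi_f$ is algebraic too, since $\Gamma_{\theta_0}\subset C$. So $f$ and $g$ are both exceptional, contrary to assumption.
\end{proof}

\begin{lemma}\label{zero estimate}
If an irreducible curve with partial degrees at most $\delta$ has a chart $\eta$ of finite order $\lambda$, then $\lambda\le c(d)\,\delta^{2d+2}$.
\end{lemma}

\begin{proof}
Charts are invertible far to the right, and
$$\eta_1^{-1}\circ\eta(z)=z+(1-d)\gamma/\sigma+O(|\exp(-\lambda z/d)|).$$
Similarly, $\eta_1^{-1}\circ\eta_2$ is the translation by $d(d-1)\gamma/\sigma$, plus a term asymptotic to a nonzero multiple of $\exp(-\lambda z/d^2)$. The translations cancel in $\vartheta=(\eta_1^{-1}\circ\eta_2)\circ(\eta_1^{-1}\circ\eta)^{\circ d}$. Thus
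$$\vartheta(z)=z+(\beta+o(1))\exp(-\lambda z/d^2),\qquad\beta\ne0.$$

The functions $X=\psi_f(\exp z)$ and $X'=\psi_f(\exp\vartheta(z))$ are joined by a chain of $2d+2$ algebraic relations. Each is the equation of the given curve or of one of its first two images, and so has partial degrees at most $d^2\delta$. In the function field generated by the chain, $X$ and $X'$ therefore have degree at most $\Delta=(d^2\delta)^{2d+2}$. The nonzero function $X'-X$ has degree at most $2\Delta$, and so $|X'-X|\gg|X|^{-2\Delta}$ as $z\to+\infty$. But $|X'-X|\asymp|X|^{1-\lambda/d^2}$. Hence $\lambda\le d^2(2\Delta+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Let $\eta$ be a chart of $C$. If $C$ is preperiodic, then the curves $F^k(C)$ have bounded degree, so the orders $\lambda(\eta)/d^k$ are bounded away from $0$. Thus $\lambda(\eta)=\infty$, and (i) follows from Lemma~\ref{infinite order}.

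If $C$ is not preperiodic, the same lemma shows that all its charts have finite order. A component $C'$ of $F^{-k}(C)$ maps onto $C$, so it passes through $(\infty,\infty)$ and has a chart $\eta'$. Since $\eta'_k$ is a chart of $C$, we have $d^k/e!\le\lambda(\eta')<\infty$. Lemma~\ref{zero estimate} bounds the larger partial degree of $C'$ from below. The ratio of the two partial degrees is the same for $C'$ as for $C$, and (ii) follows.
\end{proof}

\section{Roth's method on curves of large degree}\label{sec:roth}

The proof of the next result follows the classical pattern of Thue, Siegel and Roth. What matters for us is that the number $m$ of points is fixed, and that every threshold is polynomial in the data.

\begin{prop}\label{roth}
For each $m\ge2$ there is $\kappa=\kappa(m)$ with the following property. Let $Z\ge2$ and $E\le Z$ be positive integers, and let $K\subset L$ be number fields with $[L:\Q]\le Z$. Let $v\in M_K$ and $1/Z\le\omega\le1$. For $j=1,\dots,m$, let $A_j\in K[x,y]$ be irreducible over $K$, of degree and height at most $Z$. Assume that
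\begin{equation}\label{large degree}
\delta_j:=\deg_yA_j\ge100\,mE\,\omega^{-1}[L:\Q]^{1/m},
\end{equation}
and that every Puiseux root of $A_j(\tau^{-E},y)$ with a pole at $\tau=0$ lies in $L((\tau))$. Then there are no points $(x_j,y_j)\in K^2$ with $A_j(x_j,y_j)=0$ such that, with $h_j=h(x_j)$,
$$h_1\ge Z^\kappa,\qquad h_{j+1}\ge Z^\kappa h_j,\qquad n_v\min(\log|x_j|_v,\log|y_j|_v)\ge\omega h_j.$$
\end{prop}

\begin{proof}
Suppose that such points exist. Exponents $O(1)$ depend only on $m$, and $\kappa$ is taken large in comparison with all of them. Embed $\Qbar$ in a completed algebraic closure $\C_v$ of $K_v$.

The leading coefficient $a_j(x)$ and the discriminant of $A_j$ with respect to $y$ are nonzero polynomials of height at most $Z^{O(1)}$. So they do not vanish at $x_j$. Hence $\partial_yA_j(x_j,y_j)\ne0$, and $A_j$, having a smooth $K$-point, is absolutely irreducible.

Choose $\tau_j\in\C_v$ with $\tau_j^{-E}=x_j$, together with a compatible system of its roots. Then $-\log|\tau_j|_v\ge Z^{\kappa-2}$. Every Puiseux root $Y$ of $A_j(\tau^{-E},y)$ has pole order at most $EZ$ and ramification index at most $Z$. Apply Eisenstein's theorem to $\tau^{EZ+1}Y$, and note that $n_v\ge1/Z$. We find that all the roots converge at $\tau_j$, and that those without a pole satisfy $\log|Y(\tau_j)|_v\le Z^{O(1)}$. Therefore $y_j=Y_j(\tau_j)$ for a root $Y_j\in L((\tau))$.

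From now on we use only this consequence of the hypotheses on $|y_j|_v$ and on the roots. Replacing $y$ by $a_j(x)y$, we may assume that $A_j$ is monic in $y$, of degree and height at most $Z^{O(1)}$. By Eisenstein's theorem again, there are an integer $\sigma\le Z^{O(1)}$ and numbers $R_w\ge1$ with $\sum_wn_w\log R_w\le Z^{O(1)}$ such that $\tau^\sigma Y_j\in\tau L[[\tau]]$, and the coefficient of $\tau^i$ in any power of $\tau^\sigma Y_j$ is at most $R_w^i$ at every place above $w$. Here we have doubled $R_w$ at the archimedean places, since $i$ has at most $2^i$ compositions.

Put $\Lambda=Z^\kappa h_m$, $M_j=\lceil\Lambda/h_j\rceil$ and $T=\lceil40mE/\omega\rceil$. Then
$$\Lambda\le M_jh_j\le2\Lambda,\qquad Z^\kappa\le M_j\le M_1\le2Z^{-\kappa}\Lambda,\qquad M_{j+1}\le2Z^{-\kappa}M_j.$$

\begin{claim}
There is a nonzero polynomial $\Phi$ over $\mathbb Z$ in $m$ pairs of variables, of degrees less than $M_j$ and $\delta_j$ in the $j$-th pair, with the following properties. The sum $\|\Phi\|$ of the absolute values of its coefficients satisfies $\log\|\Phi\|\le Z^{O(1)}M_1\le\Lambda$. The power series
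$$\widetilde\Phi(z)=\prod_jz_j^{2EM_j}\cdot\Phi\bigl((z_j^{-E},Y_j(z_j))_j\bigr)\in L[[z_1,\dots,z_m]]$$
contains no monomial $z^J$ with $J_j<TM_j$ for all $j$.
\end{claim}

\begin{proof}
The expression is a power series because $\sigma\delta_j\le M_j$. There are $\prod_j\delta_jM_j$ unknowns and $T^m\prod_jM_j$ equations over $L$, each of height at most $Z^{O(1)}M_1$. By \eqref{large degree} we have $\delta_j\ge2T[L:\Q]^{1/m}$, so Siegel's lemma applies.
\end{proof}

Let $y_j(u)\in K[[u]]$ be the solution of $A_j(x_j+u,y)=0$ with $y_j(0)=y_j$, and write
$$\Phi\bigl((x_j+u_j,y_j(u_j))_j\bigr)=\sum_I\phi_Iu^I,\qquad\phi_I\in K.$$

\begin{claim}\label{index}
There is $\epsilon\ge Z^{-O(1)}$ such that $\phi_I=0$ whenever $I_j\le\epsilon M_j$ for all $j$.
\end{claim}

\begin{proof}
We have $h(y_j)\le Z^{O(1)}h_j$. Eisenstein's theorem, applied to $y_j(u)-y_j$, therefore gives $S_{j,w}\ge1$ and $c_0=c_0(m)$ with $\sum_wn_w\log S_{j,w}\le Z^{c_0}h_j$, such that the coefficient of $u^i$ in $(x_j+u)^\alpha y_j(u)^\beta$ has absolute value at most
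$$\max(1,|2|_w)^\alpha\max(1,|x_j|_w)^\alpha S_{j,w}^{i+\beta}.$$
Take $\epsilon=Z^{-c_0}/2$. Since $\delta_j\le\epsilon M_j$, we obtain
\begin{equation}\label{away}
\sum_{w\ne v}n_w\log|\phi_I|_w\le\Lambda+3\sum_jM_jh_j\le(6m+1)\Lambda.
\end{equation}

Now work at $v$. The series $\tau_j(u)=\tau_j(1+u/x_j)^{-1/E}$ converges for $|u|_v\le1$, and there $|\tau_j(u)|_v\le2|\tau_j|_v$. Indeed, the $i$-th binomial coefficient has absolute value at most $(2E)^i$, while $|x_j|_v\ge8E$. By uniqueness of the implicit function, $y_j(u)=Y_j(\tau_j(u))$. So
$$\sum_I\phi_Iu^I=\prod_j(x_j+u_j)^{2M_j}\cdot\widetilde\Phi(\tau_1(u_1),\dots,\tau_m(u_m)).$$
We have $2R_v|\tau_j|_v\le|\tau_j|_v^{1/2}\le1/2$. On the unit polydisc, the last factor is therefore at most $m2^m\|\Phi\|\max_j|\tau_j|_v^{TM_j/2}$ in absolute value. Also $-n_vM_j\log|\tau_j|_v\ge\omega\Lambda/E$. Cauchy's inequality gives
$$n_v\log|\phi_I|_v\le(8m+2)\Lambda-\frac{T\omega}{2E}\Lambda\le(2-12m)\Lambda.$$
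Together with \eqref{away}, this contradicts the product formula unless $\phi_I=0$.
\end{proof}

The coordinate ring of the product of the curves $A_j=0$ is a domain. It is free of rank $\Delta=\prod_j\delta_j$ over the polynomial ring in the $m$ first coordinates, and $\Phi$ is a nonzero element of it. Let $\Psi\ne0$ be the norm of $\Phi$. Computing $\Psi$ as a determinant, by means of the companion matrices of the $A_j$, shows that its partial degrees are at most $d_j=2\Delta M_j$ and that $h(\Psi)\le Z^{O(1)}M_1$.

Since $\Phi$ divides $\Psi$ in the coordinate ring, Claim~\ref{index} shows that $\partial^I\Psi(x_1,\dots,x_m)=0$ whenever $\sum_jI_j/d_j\le\epsilon/(2\Delta)$. On the other hand, Roth's lemma applies with parameter $Z^{-\kappa/2}$, because $d_{j+1}/d_j\le2Z^{-\kappa}$ and $d_jh_j\ge Z^\kappa M_1$. It gives a nonzero derivative with $\sum_jI_j/d_j\le2mZ^{-\kappa/2^m}$. As $\epsilon/(2\Delta)\ge Z^{-O(1)}$, this is a contradiction for large $\kappa$.
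\end{proof}

\section{Proof of Theorem~\ref{curves}}\label{sec:curves}

Let $\cU$ be the set of triples $(f,g,A)$ with the following properties.
\begin{itemize}
\item $f$ and $g$ have degree $d$, are in normal form, and are not both exceptional.
\item $A\in\C[x,y]$ is irreducible of degree at most $e$, and $\deg A<\deg_xA+\deg_yA$. The last inequality says that the curve $C:A=0$ passes through $(\infty,\infty)$.
\item $C$ is not preperiodic under $F=(f,g)$.
\end{itemize}
By Theorem~\ref{growth}(i), the last condition involves only boundedly many iterates. Hence $\cU$ is constructible over $\Q$. For a triple over $\Qbar$ we put $H=1+h(C)+h(f)+h(g)$. A \emph{return} of a point $P$ is an integer $n\ge0$ with $F^n(P)\in C$.

\begin{lemma}\label{two estimates}
Let $(f,g,A)\in\cU$ and $P=(x,y)\in C$ be defined over a number field $K$.
\begin{itemize}
\item[(i)] We have $\sum_wn_w\min(G_{f,w}(x),G_{g,w}(y))\ge c^{-1}\hhat(P)-cH$.
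\item[(ii)] There is a constant $c_2$ such that $\hhat(P)\le c_2d^nH$ for every return $n\ge1$ of $P$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $p=\deg_xA$ and $q=\deg_yA$. The irreducible polynomial $A(x,u-x)$ has degree $q$ in $u$ and degree $p'\le p+q-1$ in $x$. By \eqref{quasi}, we have $qh(y)=ph(x)$ and $qh(x+y)=p'h(x)$, up to errors of at most $c(H+\sqrt{Hh(P)})$. This is also true if $p'=0$, when $x+y$ is constant on $C$. Hence
$$h(x)+h(y)-h(x+y)\ge c^{-1}h(P)-cH.$$
At each place,
$$\log^+|x|_w+\log^+|y|_w-\log^+|x+y|_w\le2\min(\log^+|x|_w,\log^+|y|_w)+\log^+|2|_w.$$
Now sum over $w$ and use \eqref{green}.

(ii) The polynomials $A$ and $A\circ F^n$ are coprime, and the latter has degree at most $ed^n$ and height at most $cd^nH$. Their resultants with respect to each variable are nonzero and have height at most $cd^nH$. The coordinates of $P$ are roots of these resultants.
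\end{proof}

\begin{prop}\label{late}
Let $m=4(d+1)(e+1)$. There is a constant $c_3$ with the following property. Let $X\ge2$, and let $(f,g,A)\in\cU$ and $P\in\bA^2$ be defined over a number field $K$. Suppose that $[K:\Q]$ and the heights of $f,g,A,P$ are at most $X$, and that $\hhat(P)\ge1/X$. Then $P$ has no returns $n_1<\dots<n_m$ with $d^{n_1}\ge X^{c_3}$ and $d^{n_{j+1}-n_j}\ge X^{c_3}$ for all $j<m$.
\end{prop}

\begin{proof}
Suppose that it does. Exponents $O(1)$ depend only on $d$ and $e$, and $c_3$ is chosen last. Let $E=e!$ and $P=(a,b)$. After an extension of $K$ of degree at most $e!$, all roots of $A(\tau^{-E},y)$ lie in $K((\tau))$.

Apply Lemma~\ref{two estimates}(i) to $F^{n_1}(P)$ and divide by $d^{n_1}$. This gives
$$\sum_wn_w\min(G_{f,w}(a),G_{g,w}(b))\ge X^{-O(1)}.$$
If $G_{f,w}(a)>0$, then $w$ is archimedean, or else $a$ or a coefficient of $f$ is not integral at $w$. There are at most $X^{O(1)}$ such places. So for some $v$ we have
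$$\mu:=n_v\min(G_{f,v}(a),G_{g,v}(b))\ge X^{-O(1)}.$$
Put $\omega=\mu/(4\hhat_f(a))$, so that $X^{-O(1)}\le\omega\le1$.

Let $k\ge1$ and $r=d^k$. Choose $\tau_k=\tau^r+\cdots\in K[[\tau]]$ with $\tau_k^{-E}=f^k(\tau^{-E})$. A Puiseux root $Y'$ of $(A\circ F^k)(\tau^{-E},y)$ satisfies $g^k(Y')=Y(\tau_k)$ for some root $Y$ of $A(\tau^{-E},y)$. If $Y'$ has a pole, then so does $Y$, say $Y=\theta\tau^{-q}+\cdots$. The equation for $u=\tau^qY'$ then reduces to $u^r=\theta$ modulo $\tau$. Let $L$ be obtained from $K$ by adjoining all $r$-th roots of these at most $e$ numbers $\theta$. By Hensel's lemma $Y'\in L((\tau))$, and $[L:K]\le r^{e+1}$.

Thus $[L:\Q]^{1/m}\le cXr^{1/(4d+4)}$. By Theorem~\ref{growth}(ii), every irreducible factor of $A\circ F^k$ has degree at least $c^{-1}r^{1/(2d+2)}$ in $y$. So we can choose $k$, with $r\le X^{O(1)}$, such that all these factors satisfy \eqref{large degree}.

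Let $(x_j,y_j)=F^{n_j-k}(P)$, and let $A_j$ be a $K$-irreducible factor of $A\circ F^k$ vanishing at this point. By Gelfond's inequality for the height of a factor, the hypotheses of Proposition~\ref{roth} on $A_j$, $L$, $E$ and $\omega$ hold for some $Z\le X^{O(1)}$. For large $c_3$, \eqref{green} shows that $h(x_j)$ is within a factor $2$ of $d^{n_j-k}\hhat_f(a)$, and that
$$n_v\min(\log|x_j|_v,\log|y_j|_v)\ge d^{n_j-k}\mu/2\ge\omega h(x_j).$$
For large $c_3$, these points therefore contradict Proposition~\ref{roth}.
\end{proof}

The next step removes the dependence on $X$.

\begin{prop}\label{returns}
Let $(f,g,A)\in\cU$ and $P=(a,b)\in C$ be defined over $\Qbar$, with $\hhat(P)\ge c_2H$ and $\hhat_f(a)>0$. Then $P$ has at most $c$ returns.
\end{prop}

\begin{proof}
Let $0=n_0<n_1<\cdots$ be the returns. Lemma~\ref{two estimates}(ii), applied to $F^{n_j}(P)$, gives
\begin{equation}\label{doubling}
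n_{j+1}\ge2n_j.
\end{equation}
By Lemma~\ref{small}, there is a positive integer $j_0\le c$ such that, for every triple in $\cU(\Qbar)$, the curve has at most $j_0$ points of canonical height at most $\varepsilon$.

Write $\cU$ once and for all as a finite union of sets $\{p_1=\dots=p_u=0,\ q\ne0\}$ with integer polynomials $p_i$ and $q$, and choose one containing our triple. Regard the coefficients of $f,g,A$, the numbers $a,b$, and one more variable $z$ as coordinates on $\bA^\nu$. Our data give a solution of the equations
$$p_1=\dots=p_u=0,\qquad z\,q\prod_{0\le i<i'\le j_0}\bigl(f^{n_i}(a)-f^{n_{i'}}(a)\bigr)=1,$$
$$A(f^{n_j}(a),g^{n_j}(b))=0\qquad(j=0,1,2,\dots).$$
Impose these equations one at a time, each time keeping a $\Q$-irreducible component which contains our solution. Let $Y_j$ be the variety reached after the equation for $n_j$. The variety changes at most $\nu$ times in all. For $j\ge j_0$, the equations imposed so far have degree and height at most $cd^{n_j}$. By the arithmetic B\'ezout theorem, $Y_j$ has size at most $d^{cn_j}$.

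We claim that $Y_j$ has an algebraic point of degree and height at most $d^{cn_j}$. On an irreducible variety $Y$, a nonconstant coordinate omits at most $\deg Y$ values, as one sees by restricting it to a general linear section of dimension one. So it takes an integer value in $[0,\deg Y]$. Cutting by at most $\nu$ hyperplanes obtained in this way, and applying the arithmetic B\'ezout theorem each time, proves the claim.

Such a point consists of a triple in $\cU(\Qbar)$ and a starting point $P'$. The iterates of $P'$ at times $n_0,\dots,n_{j_0}$ are distinct points of the new curve. So one of them has canonical height greater than $\varepsilon$, and $\hhat(P')\ge\varepsilon d^{-n_j}$. The new data therefore satisfy the hypotheses of Proposition~\ref{late} with $X=d^{c_4n_j}$, for a constant $c_4$.

Choose $i_0\ge0$ with $2^{i_0}\ge c_3c_4$, and let $\ell=i_0+m$. If $P$ has more than $j_0+(\nu+1)\ell$ returns, then $Y_j=Y_{j+\ell}$ for some $j\ge j_0$. Then $n_{j+i_0+1},\dots,n_{j+\ell}$ are returns of $P'$. By \eqref{doubling}, these numbers and their successive differences are at least $c_3c_4n_j$. This contradicts Proposition~\ref{late}.
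\end{proof}

\begin{proof}[Proof of Theorem~\ref{curves}]
A projection which retains a nonconstant coordinate is at most $e$-to-one on $C$. So we may assume that $N=3$ in case (a) and $N=2$ in case (b). In case (a), if no two coordinates have a common pole, then $t(C)=1$ and $\rho(C)=3$, and Theorem~\ref{main} applies. It remains to treat case (b). Write $F=(f,g)$, and let $A$ be the equation of $C$.

{\bf Case 1.} $f$ and $g$ are not both exceptional.

Then $(f,g,A)\in\cU$. The condition that finitely many given pairs of exponents produce distinct points of $C$ is constructible over $\Q$, and so is $\cU$. By the Nullstellensatz, we may therefore assume that all data are algebraic. Apply Lemma~\ref{reduction} with $c_1=c_2$. Apart from at most $c$ points, $C\cap\cO$ is covered by the orbits of at most $c$ points which satisfy the hypotheses of Proposition~\ref{returns}. That proposition gives the required bound.

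{\bf Case 2.} $f$ and $g$ are both exceptional.

We may write $a_1=\psi_f(\alpha)$ and $a_2=\psi_g(\beta)$ with $\alpha,\beta\in\C^*$, since otherwise one of the orbits is $\{0\}$. Each point of $C\cap\cO$ lifts to a point $(\alpha^{d^{m_1}},\beta^{d^{m_2}})$ of the curve $(\psi_f,\psi_g)^{-1}(C)\subset\Gm^2$, which has bounded degree. Theorem~\ref{torus} handles the components which are not cosets.

Consider a component $u_1^pu_2^q=\theta$. The number $\theta$ is not a root of unity, because $C$ is not preperiodic. Choose a homomorphism $\chi:\C^*\to\Q$ with $\chi(\theta)=1$. Then
$$p\chi(\alpha)\,d^{m_1}+q\chi(\beta)\,d^{m_2}=1.$$
If one coefficient vanishes, then $m_1$ or $m_2$ is determined, and we get at most $e$ points of $C$. Otherwise Theorem~\ref{torus}, applied to this line and the group $d^{\mathbb Z}\times d^{\mathbb Z}$, bounds the number of pairs $(m_1,m_2)$.
\end{proof}

\end{document}
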